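\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{as}{Assumption}
\newtheorem{rek}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\dd}{\mathrm{d}}
\allowdisplaybreaks

\begin{document}

\title{\Large\bf Minimax Estimation of Large Noise and Volatility Matrices from Unequally Sampled High-frequency Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
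We study two $p\times p$ matrices behind noisy and asynchronous high-frequency data: the covariance matrix of the noise and the integrated covariance matrix of the signal. Existing minimax theory for sparse matrices assumes comparable sampling frequencies, or measures a design by its worst pair. We determine the minimax risk in spectral norm, within a factor $(\log p)^{1/2}$, for each individual design and every class defined by concave row constraints. For the noise matrix the observation grids are arbitrary. For the integrated covariance matrix the sample sizes are arbitrary and the volatility may be stochastic, with leverage. Both risks are governed by one variational index. For an integrated covariance matrix with $s$ nonzero off-diagonal entries per row and $p\ge 2s^2$, the index has order $s^{1/2}\max_{k\le s^2}(k/n_{(k)})^{1/4}$, where $n_{(k)}$ is the $k$th smallest sample size. The upper bounds are attained by a new estimator that fits many entries jointly. We also prove that on some designs every estimator that treats pairs of components separately, including thresholding, loses a polynomial factor. Such estimators can all be inconsistent when consistent estimation is possible.
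\end{abstract}

\section{Introduction}

High-frequency data on many assets are commonly modeled as a continuous-time signal observed with error, each asset at its own times. Two matrices summarize the cross-sectional dependence. The integrated covariance matrix of the signal is the basic input to portfolio and risk calculations. The covariance matrix of the noise describes how market frictions move together. When the dimension $p$ is large, estimating either one in spectral norm requires some structure, and sparsity is the usual choice.

For complete independent samples, thresholding (Bickel and Levina, 2008) is minimax optimal over sparse classes (Cai and Zhou, 2012). This conclusion was extended to integrated covariance matrices by Tao et al.\ (2013), see also Kim et al.\ (2016), and to the noise by Chang et al.\ (2024). In these results one number describes the sampling design. Chang et al.\ (2024) assume that the numbers $n_{ij}$ of common observation times all have the same order, and they leave optimality under weaker sampling conditions open. For missing data, Cai and Zhang (2016) allow any pattern. However, their rates depend only on $\min_{i,j}n_{ij}$, and their lower bounds concern the worst pattern with that minimum. Related results are in Lounici (2014) and Park et al.\ (2021).

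In practice trading frequencies differ by orders of magnitude. One would therefore like to know the best accuracy for the design at hand, and whether thresholding attains it. The difficulty is that the spectral norm couples entries that are estimated with very different precision. It depends on where the poorly sampled pairs lie, and on how sparsity limits the errors that can accumulate there.

This paper makes three contributions. First, we introduce an index $\rho$ of the design and the parameter class, and prove that it gives the minimax risk of both problems within a factor $(\log p)^{1/2}$. The result is nonasymptotic and needs no relation between the dimension, the sparsity and the sample sizes. To our knowledge it is new even for independent Gaussian vectors with missing entries. Second, we evaluate the index for sparse integrated covariance matrices under every profile of sample sizes. Third, we show that the optimality of thresholding is special to balanced designs. A small group of illiquid assets can make all pairwise estimators polynomially suboptimal. In fixed dimension, Bibinger et al.\ (2014) found that using other assets lowers the asymptotic variance for a given entry. In our setting it changes the rate.

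Several ingredients have earlier sources. The pilot estimators are versions of the ReMeDI estimator of Li and Linton (2022) and of flat-top realized kernels (Barndorff-Nielsen et al., 2008; Varneskov, 2016). Fitting a parameter to a finite family of linear contrasts follows the polyhedral estimators of Juditsky and Nemirovski (2020), and scanning over submatrices appears in Ma and Wu (2015). The majorization in Lemma~\ref{lem:major} is in the spirit of Rubio de Francia (1984). Our lower bound builds on the row-by-row method of Cai and Zhou (2012) and the constrained risk inequality of Brown and Low (1996).

Section~\ref{sec:meth} defines the index and the estimators, and Section~\ref{sec:theory} states the minimax bounds. Section~\ref{sec:unequal} derives explicit rates and the limits of pairwise methods. Section~\ref{sec:disc} lists what remains open, and Section~\ref{sec:proofs} contains the proofs.

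\section{Methodology}\label{sec:meth}

\subsection{Model and data}

Write $[p]=\{1,\ldots,p\}$ with $p\ge3$. The spectral, Frobenius and maximum entry norms are $\|\cdot\|_2$, $\|\cdot\|_F$ and $|\cdot|_\infty$, and $|v|$ is the Euclidean norm of a vector. The symbol $\circ$ is the entrywise product, $\langle W,D\rangle=\sum_{i,j}W_{ij}D_{ij}$, and $I(\cdot)$ is the indicator function. We fix $M\ge3$. The constants $C,c$, and those implied by $\lesssim$ and $\asymp$, depend only on $M$ and on the fixed function $\psi$ of Section~\ref{sec:pilot}.

The signal is a $p$-dimensional process on $[0,1]$ with
\[
\dd X_t=\mu_t\,\dd t+\sigma_t\,\dd B_t,\qquad c_t=\sigma_t\sigma_t^\top,\qquad \Gamma=\int_0^1c_t\,\dd t,
\]
where $B$ is a Brownian motion and $\mu,\sigma$ are progressively measurable. We observe $Y_{i,t}=X_{i,t}+U_{i,t}$ at the times of a deterministic grid $\cG_i=\{t_{i,1}<\cdots<t_{i,n_i}\}$, $n_i\geq1$. Let $t_1<\cdots<t_n$ be the union of the grids, and let $n_{ij}=|\cG_i\cap\cG_j|$.

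\begin{as}\label{as:noise}
The noise is independent of $(X,\mu,\sigma,B)$. The stacked vector $U=(U_{t_1}^\top,\ldots,U_{t_n}^\top)^\top$ equals $\Lambda\varepsilon$, where $\|\Lambda\|_2^2\le M$ and $\varepsilon$ has independent coordinates with mean zero, variance one and $\E\exp(\varepsilon_r^2/M)\le2$. Moreover, $\cov(U_{t_k})=\Sigma_u$ for all $k$, and $|\cov(U_{t_k},U_{t_l})|_\infty\le M/n$ whenever $|k-l|\ge K$, for a given integer $K\geq1$.
\end{as}

\begin{as}\label{as:signal}
$|\mu_{i,t}|\le M$ and $c_{ii,t}\le M$ for all $i$ and $t$.
\end{as}

\begin{as}\label{as:icv}
$\|c_t\|_2\le M$ for all $t$, and consecutive points of $\cG_i\cup\{0,1\}$ are at most $M/n_i$ apart.
\end{as}

Assumption~\ref{as:noise} covers vector moving averages with fixed $K$. Geometrically decaying autocovariances are covered with $K$ of order $\log n$. Assumption~\ref{as:icv} is used only for $\Gamma$, and it puts no restriction on the ratios $n_i/n_j$.

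Let $\phi_{ij}=\phi_{ji}$ be concave nondecreasing functions on $[0,\infty)$ with $\phi_{ij}(0)=0$ and $\phi_{ij}(x)\le1$ for some $x>0$. Put $\phi_{ii}\equiv0$. Our parameter class is the compact set
\[
\cH=\Big\{S=S^\top:\ 0\preceq S\preceq MI_p,\ \ \max_i\sum_{j}\phi_{ij}(|S_{ij}|)\le1\Big\}.
\]
The choice $\phi_{ij}(x)=I(x>0)/s$ gives the \emph{$s$-sparse class}, with at most $s$ nonzero off-diagonal entries per row. The choice $\phi_{ij}(x)=x^q/c_p$, $0<q\leq1$, gives the $\ell_q$ classes, and $\phi_{ij}(x)=|i-j|^\alpha x$ gives a bandable class.

\subsection{An index of the design}

The effective sample sizes for $\Sigma_u$ and for $\Gamma$ are, respectively,
\[
N^u_{ij}=\max(n_{ij},1),\qquad N^x_{ij}=\min(n_i,n_j)^{1/2}.
\]
For any symmetric matrix $N$ with positive entries, define
\[
a_{ij}=\max\{x\le N_{ij}^{-1/2}:\phi_{ij}(x)\le1\},\qquad w_{ij}=\phi_{ij}(a_{ij})/a_{ij}.
\]
Let $\cF$ be the set of nonnegative, not necessarily symmetric, matrices $\Theta=(\theta_{ij})$ with
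\begin{equation}\label{eq:F}
\max_i\sum_jN_{ij}\theta_{ij}^2\le1,\qquad \max_i\sum_jw_{ij}\theta_{ij}\le1,\qquad\max_j\sum_iw_{ij}\theta_{ij}\le1 .
\end{equation}
The index is
\[
\rho=\rho(N)=\max_{\Theta\in\cF}\|\Theta\|_2 .
\]
The first constraint says that no single row can be told from zero. The other two linearize the structural constraint at the noise level of each entry.

Either $a_{ij}=N_{ij}^{-1/2}$ or $\phi_{ij}(a_{ij})=1$, and the matrix with the single entry $a_{ij}$ lies in $\cF$. Dividing $N$ by $\lambda\ge1$ multiplies $a_{ij}$ by a factor in $[1,\lambda^{1/2}]$, and hence $w_{ij}$ by at least $\lambda^{-1/2}$. Therefore
\begin{equation}\label{eq:basic}
\theta_{ij}\le a_{ij}\le\rho\ \text{ for all }\Theta\in\cF,\qquad \rho(N/\lambda)\le\lambda^{1/2}\rho(N).
\end{equation}

\subsection{Estimation of $\Sigma_u$ and $\Gamma$}\label{sec:pilot}

We start from two pilot estimators. For $t_k\in\cG_i$, let $Y_{i,k}^-$ be $Y_{i,t_k}$ minus the observation $K$ steps earlier in $\cG_i$. Let $Y_{i,k}^+$ be $Y_{i,t_k}$ minus the observation $K$ steps later. Set a difference to zero when it is not available. Let $n'_{ij}\ge n_{ij}-2K$ be the number of $k$ for which both $Y^-_{i,k}$ and $Y^+_{j,k}$ are available. Put $H_{ij}=1/n'_{ij}$ if $n_{ij}\ge4K$, put $H_{ij}=0$ otherwise, and define
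\[
\widetilde\Sigma_u=H\circ\sum_{k=1}^nY_k^-(Y_k^+)^\top .
\]

Next fix a smooth function $\psi:\mathbb R\to[0,1]$ that equals one on $[-1,1]$ and zero outside $[-2,2]$. Set
\[
\Psi_m(t,t')=\psi\{m(t-t')\}\chi_m(t)\chi_m(t'),\qquad \chi_m(t)=\{1-\psi(mt)\}\{1-\psi(m-mt)\}.
\]
With $\Delta Y_{i,k}=Y_{i,t_{i,k}}-Y_{i,t_{i,k-1}}$ and $m=N^x_{ij}$, define
\[
\widetilde\Gamma_{ij}=I(m\ge4MK)\sum_{k=2}^{n_i}\sum_{l=2}^{n_j}\Psi_m(t_{i,k},t_{j,l})\,\Delta Y_{i,k}\,\Delta Y_{j,l}.
\]

The pilots are now regularized jointly. Given $N$ and $d\in[p]$, consider matrices $W$ of the two forms
\begin{equation}\label{eq:tests}
W=\rho N_{ij}^{1/2}e_ie_j^\top\qquad\text{or}\qquad W=\big\{b_iy_j\,I(64\rho w_{ij}|y_j|\le1)\big\}_{p\times p}.
\end{equation}
Here $e_i$ is the $i$th unit vector, $b$ and $y$ have at most $d$ nonzero entries, $b_i\in\{0,\pm1\}$, and $y_j\in\{0,\pm1,\pm2,\pm4,\ldots\}$ with $|y_j|\le2p^{1/2}$. Let $\cW_d$ consist of those $W$ that satisfy
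\begin{equation}\label{eq:admissible}
f_1(W):=\Big(\sum_{i,j}\frac{W_{ij}^2}{N_{ij}}\Big)^{1/2}\le32\rho d^{1/2},\qquad f_2(W):=\Big\|\Big(\frac{|W_{ij}|}{N_{ij}}\Big)_{p\times p}\Big\|_2\le32\rho^2 .
\end{equation}
These contrasts define a seminorm
\[
\|D\|_{N}=\max_{d\in[p]}\max_{W\in\cW_d}\frac{|\langle W,D\rangle|}{d\rho}.
\]
Our estimators are measurable minimizers
\[
\widehat\Sigma_u\in\arg\min_{S\in\cH}\|\widetilde\Sigma_u-S\|_{N^u/\log p},\qquad
\widehat\Gamma\in\arg\min_{S\in\cH}\|\widetilde\Gamma-S\|_{N^x/\log p}.
\]
Contrasts of the first form control single entries, as thresholding does. Those of the second form detect many small errors that are aligned with each other.

\section{Theoretical analysis}\label{sec:theory}

Fix the grids. Let $\cP_1$ contain the models that satisfy Assumptions~\ref{as:noise} and~\ref{as:signal} with $\Sigma_u\in\cH$. For grids as in Assumption~\ref{as:icv}, let $\cP_2$ contain the models that satisfy Assumptions~\ref{as:noise}--\ref{as:icv} with $\Gamma\in\cH$ almost surely. From now on
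\[
(S,\widetilde S,\widehat S,N,\cP)\quad\text{stands for either}\quad(\Sigma_u,\widetilde\Sigma_u,\widehat\Sigma_u,N^u,\cP_1)\quad\text{or}\quad(\Gamma,\widetilde\Gamma,\widehat\Gamma,N^x,\cP_2).
\]
The maximal risk of an estimator $\check S$ is $\mathcal R(\check S)=\sup_{\cP}(\E\|\check S-S\|_2^2)^{1/2}$.

\begin{theorem}\label{th:upper}
Let $\bar\rho=\rho(N/\log p)$. In both problems, for every design and every class $\cH$,
\[
\mathcal R(\widehat S)\lesssim\min\{1,\ \bar\rho+K\bar\rho^{\,2}\}.
\]
\end{theorem}

\begin{rek}
Take the $\ell_q$ class with $c_p\ge1$, or the sparse class with $q=0$ and $c_p=s$. Suppose that all $N_{ij}\ge N_*\ge\log p$. Bounding the spectral norm by row and column sums gives $\bar\rho\le2c_p(N_*^{-1}\log p)^{(1-q)/2}$. This is the rate of Chang et al.\ (2024) when $N_*=\min n_{ij}$, and that of Tao et al.\ (2013) when $N_*=\min n_i^{1/2}$. Section~\ref{sec:unequal} shows that $\bar\rho$ can be polynomially smaller.
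\end{rek}

The next theorem holds for the given design, rather than for the worst design in a family.

\begin{theorem}\label{th:lower}
In both problems, for every design and every class $\cH$,
\[
\inf_{\check S}\mathcal R(\check S)\gtrsim\min\{\rho(N),\ (\log p)^{-1/2}\}.
\]
The bound already holds for serially independent Gaussian noise, zero drift and constant volatility.
\end{theorem}

Combining the two theorems with \eqref{eq:basic} gives our main conclusion. Let $\rho_*=\min\{\rho(N),(\log p)^{-1/2}\}$. If $K$ is bounded, or more generally if $K\bar\rho\le1$, then
\begin{equation}\label{eq:main}
\rho_*\ \lesssim\ \inf_{\check S}\mathcal R(\check S)\ \le\ \mathcal R(\widehat S)\ \lesssim\ \rho_*(\log p)^{1/2}.
\end{equation}
Up to this factor, the design matters only through the pairwise numbers $N_{ij}$.

\begin{rek}
Both ends of \eqref{eq:main} occur for complete independent Gaussian samples. With $\phi_{ij}\equiv0$ and $p\le n$, the minimax rate is $(p/n)^{1/2}=\rho$. For the sparse classes of Cai and Zhou (2012), it is $s(n^{-1}\log p)^{1/2}\asymp\rho(\log p)^{1/2}$.
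\end{rek}

\section{The effect of unequal sampling frequencies}\label{sec:unequal}

In this section $\cH$ is the $s$-sparse class and $K$ is bounded. We first evaluate the index when the less liquid member of each pair determines its effective sample size. This is always so for $\Gamma$, and it is so for $\Sigma_u$ when the grids are nested.

\begin{theorem}\label{th:explicit}
Let $p\ge2s^2$ and $N_{ij}=\min(m_i,m_j)$, where $m_1\le\cdots\le m_p$. Then $\rho(N)\asymp s^{1/2}\max_{k\le s^2}k^{1/4}m_k^{-1/2}$. In particular, if $n_{(1)}\le\cdots\le n_{(p)}$ are the ordered sample sizes, then
\[
\rho(N^x)\asymp s^{1/2}\max_{1\le k\le s^2}\big(k/n_{(k)}\big)^{1/4}.
\]
\end{theorem}

Thus the index is at most of order $s\nu^{-1/4}$, its value when every asset has $\nu$ observations, as soon as $n_{(k)}\ge\nu k/s^2$ for all $k\le s^2$.

Call an estimator \emph{pairwise} if its $(i,j)$ entry depends on the data only through components $i$ and $j$. This covers tapering and thresholding of pairwise statistics, with levels that are fixed or estimated from the pair. It allows tuning that uses full knowledge of $\cH$ and of the design.

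\begin{theorem}\label{th:pair}
Let $\cA,\cB\subset[p]$ be disjoint, with $|\cA|=k\le s$ and $|\cB|\ge ks$. Suppose that $N_{ij}\le m$ for all $i\in\cA$ and $j\in\cB$. In both problems, every pairwise estimator $\check S$ satisfies
\[
\mathcal R(\check S)\gtrsim\min\{1,\ (ks/m)^{1/2}\}.
\]
\end{theorem}

\begin{rek}
Let $p\ge2s^2$. Suppose that $s$ assets have $\nu$ observations each and all others have at least $s\nu$. Theorems~\ref{th:upper}, \ref{th:explicit} and~\ref{th:pair} give
\[
\mathcal R(\widehat\Gamma)\lesssim s^{3/4}\nu^{-1/4}(\log p)^{1/2},\qquad \mathcal R(\check\Gamma)\gtrsim\min\{1,\ s\nu^{-1/4}\}\quad\text{for every pairwise }\check\Gamma .
\]
If $\nu=s^4$ and $p$ is polynomial in $s$, no pairwise estimator has vanishing maximal risk, whereas $\mathcal R(\widehat\Gamma)\lesssim s^{-1/4}(\log s)^{1/2}$.
\end{rek}

\begin{rek}
The same gap arises for the noise under independent thinning. Let $p\ge2s^2$, and let $s$ illiquid assets trade at a fraction $s^{-1/2}$ of the times. Accordingly, suppose that for $i\ne j$ the count $N^u_{ij}$ has order $n$, $ns^{-1/2}$ or $ns^{-1}$ when none, one or both of $i,j$ are illiquid. For $\Theta\in\cF$, let $z$ be the off-diagonal part of $(N_{ij}^{1/2}\theta_{ij})$.

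The liquid block of $z$ has norm at most $s$, and the illiquid rows have Frobenius norm at most $s^{1/2}$. The remaining block has row sums at most $s^{1/2}$ and column sums at most $s$, so its norm is at most $s^{3/4}$. Hence $\rho\lesssim sn^{-1/2}$, the bound for fully synchronous data. By Theorem~\ref{th:pair}, every pairwise estimator has risk at least of order $\min\{1,s^{5/4}n^{-1/2}\}$. The bound based on the smallest count is $s^{3/2}(n^{-1}\log p)^{1/2}$.
\end{rek}

\section{Discussion}\label{sec:disc}

For bounded $K$, the bounds \eqref{eq:main} determine the polynomial order of the minimax risk for every design. Three questions remain open. The exact logarithmic factor depends on the design and the class, and we do not identify it. Our estimators require knowledge of $\cH$. They also involve exponentially many contrasts, and we do not know whether their rate is attainable in polynomial time. By Theorem~\ref{th:pair}, an algorithm that attains it cannot be pairwise.

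Our sampling conditions are much weaker than those of Chang et al.\ (2024), but the models are not nested. We bound the spectral norm of the target rather than its diagonal, we take the coefficients of the signal to be bounded, and we assume a linear noise process rather than a general mixing one. Pervasive factors in the target matrix would need a separate treatment.

\section{Proofs}\label{sec:proofs}

Two elementary facts are used throughout. The spectral norm is increasing in the entries of a nonnegative matrix. Its square is at most the largest absolute row sum times the largest absolute column sum, and the same holds for integral kernels (Schur's test).

\subsection{Proof of Theorem \ref{th:upper}}

The argument rests on a deterministic and a stochastic proposition, proved in Sections~\ref{sec:p1} and~\ref{sec:p2}.

\begin{proposition}\label{pr:geom}
For any symmetric $N$ with positive entries and any $S,S'\in\cH$,
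\[
\|S-S'\|_2\le C\rho(N)\,(1+\|S-S'\|_N).
\]
\end{proposition}

\begin{proposition}\label{pr:stoch}
In both problems there is a random variable $V\ge0$ with $\E V^2\lesssim K^2\log^2p$ and the following property. Let $W$ have at most $d$ nonzero rows and at most $d$ nonzero columns, and let $x\ge d$. With probability at least $1-Ce^{-x}$,
\[
|\langle W,\widetilde S-S\rangle|\le C\{f_1(W)x^{1/2}+f_2(W)(x+dK+dV)\},
\]
where $f_1$ and $f_2$ are computed from $N=N^u$ or $N=N^x$.
\end{proposition}

Let $\cW_d$ be built from $\bar N=N/\log p$. Counting the choices in \eqref{eq:tests} gives $|\cW_d|\le p^{C_0d}$ for an absolute constant $C_0\ge1$. By \eqref{eq:admissible}, the quantities in Proposition~\ref{pr:stoch} satisfy $f_1\le32\bar\rho(d/\log p)^{1/2}$ and $f_2\le32\bar\rho^{\,2}/\log p$ on $\cW_d$. Take $x=dy\log p$ with $y\ge2C_0$. A union bound over $d$ and $W$ shows that
\[
\|\widetilde S-S\|_{\bar N}\le C\{y^{1/2}+\bar\rho y+\bar\rho(K+V)/\log p\}
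\]
outside an event of probability at most $C\sum_dp^{-dy/2}\le Ce^{-y/2}$. Integration over $y$ yields $(\E\|\widetilde S-S\|_{\bar N}^2)^{1/2}\lesssim1+K\bar\rho$.

Since $S\in\cH$, the definition of $\widehat S$ gives $\|\widehat S-S\|_{\bar N}\le2\|\widetilde S-S\|_{\bar N}$. The theorem follows from Proposition~\ref{pr:geom}, applied with $\bar N$, and from $\|\widehat S-S\|_2\le M$. \hfill$\Box$

\subsection{Proof of Proposition \ref{pr:geom}}\label{sec:p1}

The key step is to enlarge a given vector so that the Lagrange multipliers of \eqref{eq:F} are controlled coordinate by coordinate.

\begin{lemma}\label{lem:major}
For every vector $u^0$ with positive entries there are $u\ge u^0$ and $\Theta\in\cF$ such that $|u|^2\le2|u^0|^2$ and, for all $i,j$,
\begin{equation}\label{eq:major}
u_iu_j\le4\rho u_i^2N_{ij}\theta_{ij}+4\rho(u_i^2+u_j^2)w_{ij}.
\end{equation}
\end{lemma}

\begin{proof}
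Maximize $u^\top\Theta u-2\rho|u|^2$ jointly over $u\ge u^0$ and $\Theta\in\cF$. The objective is at most $-\rho|u|^2$, and it equals $-2\rho|u^0|^2$ at $(u^0,0)$. So a maximizer exists and has $|u|^2\le2|u^0|^2$. Each $u_i$ is free to increase, so
\begin{equation}\label{eq:foc}
(\Theta u)_i+(\Theta^\top u)_i\le4\rho u_i .
\end{equation}

For this $u$, the matrix $\Theta$ maximizes a linear function over the convex set $\cF$, which satisfies Slater's condition. The Karush--Kuhn--Tucker conditions give multipliers $r_i,\alpha_i,\beta_j\ge0$ for the three groups of constraints in \eqref{eq:F} such that
\begin{equation}\label{eq:kkt}
u_iu_j\le r_iN_{ij}\theta_{ij}+(\alpha_i+\beta_j)w_{ij},
\end{equation}
with equality when $\theta_{ij}>0$. A positive multiplier belongs to an active constraint. Multiply \eqref{eq:kkt} by $\theta_{ij}$. Summing over $j$ gives $r_i+\alpha_i\le u_i(\Theta u)_i$, and summing over $i$ gives $\beta_j\le u_j(\Theta^\top u)_j$. By \eqref{eq:foc}, each of $r_i,\alpha_i,\beta_i$ is at most $4\rho u_i^2$. Inserting these bounds in \eqref{eq:kkt} proves \eqref{eq:major}.
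\end{proof}

Let $D=S-S'$, $z=\|D\|_N$ and $\lambda=2+z$. If $a_{ij}=N_{ij}^{-1/2}$, then $N_{ij}^{-1/2}\le\rho$ by \eqref{eq:basic}. The first contrast in \eqref{eq:tests} then belongs to $\cW_1$, so $|D_{ij}|\le za_{ij}$. If $a_{ij}<N_{ij}^{-1/2}$, the definition of $\cH$ forces $|S_{ij}|,|S'_{ij}|\le a_{ij}$. In both cases $|D_{ij}|\le\lambda a_{ij}$. Concavity, monotonicity and subadditivity of $\phi_{ij}$ now give
\[
w_{ij}|D_{ij}|\le\lambda\phi_{ij}(|D_{ij}|/\lambda)\le\lambda\{\phi_{ij}(|S_{ij}|)+\phi_{ij}(|S'_{ij}|)\},
\]
and therefore
\begin{equation}\label{eq:rows}
\max_i\sum_jw_{ij}|D_{ij}|\le2\lambda .
\end{equation}

Choose a unit vector $v$ with $|v^\top Dv|=\|D\|_2$. Apply Lemma~\ref{lem:major} to $u_i^0=\max(|v_i|,p^{-1/2})$, and let $\bar u_i$ be the smallest integer power of two that is at least $u_i$. Then $|v_i|\le\bar u_i<2u_i$, $p^{-1/2}\le\bar u_i\le2$ and $|\bar u|^2\le16$. Define the symmetric set of pairs
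\[
\mathcal T=\{(i,j):64\rho w_{ij}\max(\bar u_i,\bar u_j)\le\min(\bar u_i,\bar u_j)\}.
\]
Outside $\mathcal T$ we have $\bar u_i\bar u_j\le64\rho w_{ij}(\bar u_i^2+\bar u_j^2)$. Hence \eqref{eq:rows} implies
\begin{equation}\label{eq:off}
\sum_{(i,j)\notin\mathcal T}|v_iv_jD_{ij}|\le C\rho\lambda .
\end{equation}

Now let $(i,j)\in\mathcal T$ with $\bar u_j\ge\bar u_i=h$. By \eqref{eq:major} and the definition of $\mathcal T$,
\[
h\bar u_j/4\le4\rho h^2N_{ij}\theta_{ij}+8\rho\bar u_j^2w_{ij}\le4\rho h^2N_{ij}\theta_{ij}+h\bar u_j/8 ,
\]
so that
\begin{equation}\label{eq:dom}
\bar u_j/h\le32\rho N_{ij}\theta_{ij}.
\end{equation}

For each value $h$ taken by $\bar u$, put $I_h=\{i:\bar u_i=h\}$ and $J_h=\{j:\bar u_j\ge h\}$. By symmetry, $\sum_{\mathcal T}v_iv_jD_{ij}$ is the sum over $h$ of the two terms
\[
\sum_{i\in I_h}\sum_{j\in J}v_iv_jD_{ij}\,I(64\rho w_{ij}\bar u_j/h\le1),\qquad J=J_h\ \text{ and }\ J=J_h\setminus I_h .
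\]
Each term is a bilinear form evaluated at two vectors bounded entrywise by $\bar u$. Its absolute value is at most the largest absolute value at a pair of vertices of these boxes. That value is $h^2|\langle W,D\rangle|$ for some $W$ of the second form in \eqref{eq:tests}, with $d=|J_h|$, $|b_i|=I(i\in I_h)$ and $|y_j|=I(j\in J)\bar u_j/h$.

By \eqref{eq:dom}, $|W_{ij}|\le32\rho N_{ij}\theta_{ij}I(i\in I_h)$. Since $\Theta\in\cF$, it follows that $f_1(W)\le32\rho d^{1/2}$ and $f_2(W)\le32\rho\|\Theta\|_2\le32\rho^2$. Thus $W\in\cW_d$ and $|\langle W,D\rangle|\le z\rho|J_h|$. Finally,
\[
\Big|\sum_{\mathcal T}v_iv_jD_{ij}\Big|\le2z\rho\sum_hh^2|J_h|\le\tfrac83z\rho|\bar u|^2 .
\]
Adding \eqref{eq:off} proves the proposition. \hfill$\Box$

\subsection{Proof of Proposition \ref{pr:stoch}}\label{sec:p2}

We use the Hanson--Wright inequality (Rudelson and Vershynin, 2013) and Hoeffding's inequality. Under Assumption~\ref{as:noise}, for any fixed matrix $Q$, vector $g$ and $x>0$, each of the bounds
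\begin{equation}\label{eq:hw}
|U^\top QU-\E U^\top QU|\le C(x^{1/2}\|Q\|_F+x\|Q\|_2),\qquad|g^\top U|\le Cx^{1/2}|g|
\end{equation}
holds with probability at least $1-2e^{-x}$. Also $\sum_{i,j}|W_{ij}|/N_{ij}\le df_2$. Thus an error with entries bounded by $C(K+V)/N_{ij}$ contributes at most $Cf_2d(K+V)$, which is allowed. We call such an error a \emph{remainder}.

\medskip\noindent\emph{The noise matrix.} Define $X_k^\pm$ and $U_k^\pm$ in the same way as $Y_k^\pm$, and let
\[
V=\max_i\sum_k(X_{i,k}^-)^2=\max_i\sum_k(X_{i,k}^+)^2 .
\]
By Assumption~\ref{as:signal}, a squared increment of $X_i$ over an interval of length $h\le1$ has sub-exponential norm at most $Ch$. The intervals in each sum have total length at most $K$. So each sum has sub-exponential norm at most $CK$, and $\E V^2\lesssim K^2\log^2p$.

Substitute $Y_k^\pm=X_k^\pm+U_k^\pm$ in $\widetilde\Sigma_u$, and note that $0\le H_{ij}\le2/N_{ij}$. By the Cauchy--Schwarz inequality, the signal--signal part has entries at most $2V/N_{ij}$ in absolute value. It is a remainder.

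Each available product $U_{i,k}^-U_{j,k}^+$ has mean $(\Sigma_u)_{ij}$ up to three covariances at lags at least $K$. The mean of the noise--noise part therefore differs from $(\Sigma_u)_{ij}$ by at most $3M/n\le3M/N_{ij}$ if $H_{ij}>0$, and by at most $M\le4KM/N_{ij}$ otherwise. This difference is also a remainder.

The inner product of $W$ with the noise--noise part is $\sum_k(U_k^-)^\top Q_kU_k^+$, where $Q_k$ is $W\circ H$ restricted to the rows and columns available at $t_k$. We have $\|Q_k\|_2\le2f_2$ and $\sum_k\|Q_k\|_F^2\le2f_1^2$. The linear maps from $U$ to the stacked vectors $(U_k^\pm)_k$ have norm at most two. By \eqref{eq:hw}, the centered form is at most $C(f_1x^{1/2}+f_2x)$.

Given $X$, each of the two cross terms is a linear form $g^\top U$. Only $d$ components of $X$ enter, so $|g|^2\le Cf_2^2dV$. By \eqref{eq:hw}, each is at most $Cf_2(dVx)^{1/2}\le Cf_2(x+dV)$.

\medskip\noindent\emph{The integrated covariance matrix.} Here we take $V=0$. The following bound adapts an argument of Hsu et al.\ (2012).

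\begin{lemma}\label{lem:hilbert}
Let $G$ be a deterministic Hilbert--Schmidt operator from $L^2([0,1];\mathbb R^p)$ to a Hilbert space that involves at most $d$ coordinates. Under Assumptions~\ref{as:signal} and~\ref{as:icv}, for $x\ge d$, we have $\|G\,\dd X\|\le C(\|G\|_F+x^{1/2}\|G\|_2)$ with probability at least $1-e^{-x}$.
\end{lemma}

\begin{proof}
The drift contributes at most $Md^{1/2}\|G\|_2$. For $\xi=G\sigma\,\dd B$, the exponential supermartingale gives $\E e^{\langle h,\xi\rangle}\le\exp(M\|G^*h\|^2/2)$ for every fixed $h$. Let $\lambda=1/(2M\|G\|_2^2)$. Average over $h\sim N(0,\lambda I)$ in a finite-dimensional subspace, and let the subspace increase. This yields
\[
\E e^{\lambda\|\xi\|^2/2}\le\det(I-\lambda MGG^*)^{-1/2}\le\exp(\lambda M\|G\|_F^2).
\]
Markov's inequality finishes the proof.
\end{proof}

If $N_{ij}<4MK$, then $\widetilde\Gamma_{ij}-\Gamma_{ij}=-\Gamma_{ij}$ is a remainder. Let $m=N_{ij}\ge4MK$. Both grids have mesh at most $\delta=M/m^2$, and $(K+1)\delta\le1/(2m)$. Let $\tau_i(t)$ be the first point of $\cG_i\cup\{1\}$ that is at least $t$. Let $u_i$ be the step function equal to $U_{i,t_{i,k}}$ on $(t_{i,k},t_{i,k+1}]$ and zero elsewhere. For smooth $f$ vanishing within $1/m$ of $0$ and $1$, summation by parts gives
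\[
\sum_{k\ge2}f(t_{i,k})\Delta Y_{i,k}=\int_0^1f\{\tau_i(t)\}\,\dd X_{i,t}-\int_0^1f'(t)u_i(t)\,\dd t .
\]

Apply this identity in both arguments of $\Psi_m$. Then $\widetilde\Gamma_{ij}$ splits into a signal--signal term, two cross terms and a noise--noise term. Their kernels are
\[
\Psi_m\{\tau_i(t),\tau_j(t')\},\qquad-\partial_1\Psi_m\{t,\tau_j(t')\},\qquad-\partial_2\Psi_m\{\tau_i(t),t'\},\qquad\partial_1\partial_2\Psi_m(t,t').
\]
They vanish for $|t-t'|>3/m$ and are bounded by $1$, $Cm$, $Cm$ and $Cm^2$, respectively. A kernel bounded by $b$ on this strip has Hilbert--Schmidt norm at most $Cbm^{-1/2}$ and operator norm at most $Cb/m$. The map from the noise of component $i$ to $u_i\in L^2$ has norm at most $\delta^{1/2}=M^{1/2}/m$, and likewise for $j$.

So each of the four terms, viewed as a bilinear form in $\dd X$ and $U$, is given by an operator with Hilbert--Schmidt norm at most $CN_{ij}^{-1/2}$ and operator norm at most $C/N_{ij}$. The same is true if the first kernel is restricted to $t'<t$ or to $t<t'$. After weighting by $W_{ij}$, all the resulting block operators $G$ satisfy
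\begin{equation}\label{eq:blocks}
\|G\|_F\le Cf_1,\qquad\|G\|_2\le Cf_2 .
\end{equation}

By It\^o's formula, the signal--signal term is the sum of two iterated integrals and of
\[
\int_0^1\Psi_m\{\tau_i(t),\tau_j(t)\}\,c_{ij,t}\,\dd t .
\]
The weight in this integral lies in $[0,1]$ and equals one on $[2/m,1-3/m]$. So the integral equals $\Gamma_{ij}$ up to a remainder.

After weighting by $W$, each iterated integral has the form $\int v_t^\top\dd X_t$. Here $v=G\,\dd X$ is predictable and has at most $d$ nonzero coordinates. By Lemma~\ref{lem:hilbert} and \eqref{eq:blocks}, $\|v\|_{L^2}\le r:=C(f_1+x^{1/2}f_2)$ with probability at least $1-e^{-x}$. On this event the drift part is at most $Md^{1/2}r$, and the martingale part has quadratic variation at most $Mr^2$. By the exponential martingale inequality, the martingale part is then at most $(2Mx)^{1/2}r$, outside an event of probability $2e^{-x}$.

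Each cross term equals $(G\,\dd X)^\top U$. Lemma~\ref{lem:hilbert} and \eqref{eq:hw}, applied conditionally on $X$, bound it by $Cx^{1/2}r$. The centered noise--noise term obeys the same bound, by \eqref{eq:hw} and \eqref{eq:blocks}.

It remains to bound the mean
\[
\iint\partial_1\partial_2\Psi_m(t,t')\,\E\{u_i(t)u_j(t')\}\,\dd t\,\dd t'.
\]
Pairs of observations at lag at least $K$ contribute at most $Cm/n\le C/m$, since $n\ge m^2$. Two observation times at lag less than $K$ are at most $K\delta$ apart, so the corresponding points satisfy $|t-t'|\le(K+1)\delta\le1/(2m)$. Near such a point $\Psi_m$ is constant, unless $t$ is within $3/m$ of $0$ or $1$. The exceptional region has area at most $CK\delta/m$, and the integrand is at most $Cm^2$. The mean is thus at most $CK/m$ in absolute value, and is a remainder. \hfill$\Box$

\subsection{Proof of Theorem \ref{th:lower}}\label{sec:lower}

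\noindent\emph{Step 1: a Gaussian submodel.} In both problems $\cP$ contains a submodel of the following form, indexed by $S\in\cH$. After a fixed invertible linear transformation of the data of each component, we observe centered jointly Gaussian vectors $Z_1,\ldots,Z_p$ with
\begin{equation}\label{eq:sub}
\cov(Z_i,Z_j)=I(i=j)I_{n_i}+(S-I_p)_{ij}A_i^*A_j,\qquad\|A_i\|_2\le1,\qquad\|A_i^*A_j\|_F^2\le3N_{ij}.
\end{equation}
For $\Sigma_u$, take $X\equiv0$ and independent $U_{t_k}\sim N(0,S)$. Then $A_i$ is the coordinate embedding of $\mathbb R^{\cG_i}$ in $\mathbb R^n$, and $\|A_i^*A_j\|_F^2=n_{ij}$.

For $\Gamma$, take $X_t=S^{1/2}B_t$ and independent $N(0,I_p)$ noise. Let $L_i:\mathbb R^{n_i}\to L^2[0,1]$ map $e_k$ to the indicator of $[0,t_{i,k}]$. Multiplying the data of component $i$ by $(I+L_i^*L_i)^{-1/2}$ gives the covariances in \eqref{eq:sub}, with $A_i=L_i(I+L_i^*L_i)^{-1/2}$. Project $L^2$ onto the step functions on $q=\lceil n_i^{1/2}\rceil$ equal intervals. This writes $L_i^*L_i$ as a matrix of rank at most $q$ plus a positive semidefinite matrix of trace at most $n_i/q$. By Weyl's inequality, the eigenvalues $\lambda_r$ of $L_i^*L_i$ satisfy
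\[
\|A_i\|_F^2=\sum_r\frac{\lambda_r}{1+\lambda_r}\le q+\frac{n_i}q\le3n_i^{1/2}.
\]
This proves the last bound in \eqref{eq:sub}.

We use two standard facts. If $f_\Delta$ is the $N(0,I+\Delta)$ density and $\|\Delta\|_2,\|\Delta'\|_2<1$, Gaussian integration gives
\begin{equation}\label{eq:aff}
\int f_\Delta f_{\Delta'}/f_0=\det(I-\Delta\Delta')^{-1/2}.
\end{equation}
If a finite measure $Q$ satisfies $\int(\dd Q/\dd P_0)^2\,\dd P_0\le2$, then every statistic $T$ obeys
\begin{equation}\label{eq:cs}
\int|T|\,\dd Q\le(2\E_0T^2)^{1/2}.
\end{equation}

\medskip\noindent\emph{Step 2: reduction to a bipartite matrix.} Let $\Theta^*\in\cF$ attain $\rho$. Suppose first that $\theta_{ii}^*\ge\rho/2$ for some $i$. Compare $S=I_p$ with $S=I_p+\eta e_ie_i^\top$, where $\eta=N_{ii}^{-1/2}/4\ge\rho/8$. By \eqref{eq:aff}, the second moment of the likelihood ratio is at most $\exp(3\eta^2N_{ii})\le2$. Applying \eqref{eq:cs} to $T=\check S_{ii}-1$ gives $\eta\le(1+\sqrt2)\mathcal R(\check S)$, which suffices.

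Otherwise the off-diagonal part of $\Theta^*$ has norm at least $\rho/2$. Split $[p]$ into $\cA$ and $\cB$ by fair coin tosses. The restriction of $\Theta^*$ to $\cA\times\cB$ has mean equal to a quarter of the off-diagonal part, so its norm is at least $\rho/8$ for some split.

Let $\ell_{ij}=\phi_{ij}(a_{ij})=w_{ij}a_{ij}\le1$. Keep either only the entries with $\ell_{ij}\le1/2$ or only those with $\ell_{ij}>1/2$, whichever gives the larger norm. Call the result $\Theta^*$ again. It lies in $\cF$, and there is a nonnegative unit vector $v$ supported on $\cB$ with $|\Theta^*v|\ge\rho/16$.

\medskip\noindent\emph{Step 3: the prior.} Let $\xi_{ij}$ be independent Bernoulli variables with means $\pi_{ij}=\theta^*_{ij}/(16a_{ij})$, and let $\omega_i$ be independent fair bits. The \emph{load} of a row or column is the sum of its terms $\ell_{ij}\xi_{ij}$. By \eqref{eq:F}, each load has mean at most $1/16$. For $\epsilon\le1/4$ to be chosen, put
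\[
\theta_{ij}=\epsilon\omega_ia_{ij}\xi_{ij}\,I(\text{row $i$ and column $j$ both have load at most one}),\qquad S=I_p+\Theta+\Theta^\top .
\]
On the event $\cE=\{\|\Theta\|_2\le1/4\}$ we have $S\in\cH$.

We claim that $\sum_j\theta^*_{ij}a_{ij}\le2\rho^2$ for each $i$. The function $y\mapsto\sum_jy_ja_{ij}$ on the polytope $\{0\le y_j\le a_{ij},\ \sum_jw_{ij}y_j\le1\}$ is maximized at a vertex. There, all but at most one of the $y_j$ equal $0$ or $a_{ij}$. The matrix with $i$th column $y$ and no other nonzero entries lies in $\cF$, so $|y|\le\rho$. The maximum is thus at most $|y|^2+\max_ja_{ij}^2\le2\rho^2$. The same argument applies to columns.

For a symmetric $p\times p$ matrix with independent centered entries on and above the diagonal, bounded by $b$ and with row sums of variances at most $\varsigma^2$, the expected norm is at most $C\{\varsigma+b(\log p)^{1/2}\}$. This is Theorem~1.5 of Lata{\l}a et al.\ (2018) with a moment of order $\log p$. Apply it to $a\circ(\xi-\pi)$ plus its transpose. With the claim and \eqref{eq:basic}, it gives $\E\|a\circ\xi\|_2\le C\rho(\log p)^{1/2}$.

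Conditioning on $\xi_{ij}=1$ increases this expectation by at most $\rho$. Choose
\[
\epsilon=\tfrac14\min[1,\ c/\{\rho(\log p)^{1/2}\}]
\]
with $c$ small. By Markov's inequality, $\epsilon\|a\circ\xi\|_2\le1/4$ with probability at least $3/4$ given $\xi_{ij}=1$.

Given $\xi_{ij}=1$, row $i$ can be overloaded only if its other entries carry a load above $1/2$. This holds in both cases of Step 2, and it has probability at most $1/8$. The same is true for column $j$. Hence
\begin{equation}\label{eq:mean}
\E\{I(\cE)\theta_{ij}\mid\omega_i=1\}\ge\epsilon a_{ij}\pi_{ij}/2=\epsilon\theta_{ij}^*/32 .
\end{equation}

\medskip\noindent\emph{Step 4: one row cannot be detected.} Fix $i\in\cA$ and let
\[
J=\Big\{j:\ \ell_{ij}+\sum_{i'\ne i}\ell_{i'j}\xi_{i'j}\le1\Big\}.
\]
Let $\cI$ be generated by all $\omega_{i'}$ and $\xi_{i'j}$ with $i'\ne i$, together with the variables $\xi_{ij}I(j\notin J)$. Columns in $J$ are not overloaded whatever the values $\xi_{ij}$, and the loads of the other columns are $\cI$-measurable. So $\cI$ determines the matrix $\Theta_0$ obtained from $\Theta$ by setting row $i$ to zero. That row, denoted by $\theta$, vanishes outside $J$. Given $\cI$, the variables $\omega_i$ and $(\xi_{ij})_{j\in J}$ keep their joint law.

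Work conditionally on $\cI$. If $\|\Theta_0\|_2>1/4$ then $\cE$ fails, so assume $\|\Theta_0\|_2\le1/4$. Let $P_\theta$, with density $f_\theta$, be the law of the data when row $i$ equals $\theta$. Define $Q=\E\{I(\cE)P_\theta\mid\cI,\omega_i=1\}$. We show that
\begin{equation}\label{eq:chi}
\int(\dd Q/\dd P_0)^2\,\dd P_0\le2 .
\end{equation}

Put $R=\Theta_0+\Theta_0^\top$. The vector $(Z_j)_{j\ne i}$ has covariance matrix $\Xi=I+(R_{jl}A_j^*A_l)_{j,l\ne i}\succeq\frac34I$. Its cross-covariance with $Z_i$ is $C_\theta=(\theta_jA_i^*A_j)_{j\ne i}$, and $\|C_\theta\|_2\le|\theta|\le1/4$ on $\cE$. For two such rows $\theta,\theta'$, whitening and \eqref{eq:aff} give
\[
\int f_\theta f_{\theta'}/f_0=\det(I-F)^{-1}\le\exp(2\|F\|_{\rm tr}),\qquad F=C_\theta\Xi^{-1}C_{\theta'}^\top .
\]
Here $\|\cdot\|_{\rm tr}$ is the trace norm, and we used $\|F\|_2\le1/12$.

Since $R$ is nonnegative and the $A_j$ are contractions, the Neumann series shows that the $(j,l)$ block of $\Xi^{-1}$ has norm at most $G_{jl}$, where $G=(I_p-R)^{-1}$. By \eqref{eq:sub},
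\[
\|F\|_{\rm tr}\le\sum_{j,l}\theta_j\|A_i^*A_j\|_F\,G_{jl}\,\|A_l^*A_i\|_F\,\theta'_l\le3\zeta^\top G\zeta'.
\]
Here $\zeta_j=\epsilon N_{ij}^{1/2}a_{ij}\xi_{ij}I(j\in J)$, and $\zeta'$ is the corresponding vector for $\theta'$.

For conditionally independent copies $\zeta,\zeta'$ and $r\ge1$, we have
\[
\E(\zeta^\top G\zeta')^r=\big\langle\E\zeta^{\otimes r},G^{\otimes r}\E\zeta^{\otimes r}\big\rangle\le\|G\|_2^r\,|\E\zeta^{\otimes r}|^2=\|G\|_2^r\,\E(\zeta^\top\zeta')^r .
\]
Now $\|G\|_2\le4/3$ and $8\epsilon^2N_{ij}a_{ij}^2\le1/2$. The left side of \eqref{eq:chi} is therefore at most
\[
\E e^{8\zeta^\top\zeta'}\le\prod_j\big\{1+\pi_{ij}^2(e^{8\epsilon^2N_{ij}a_{ij}^2}-1)\big\}\le\exp\Big(\sum_jN_{ij}\pi_{ij}^2a_{ij}^2\Big)\le e^{1/256},
\]
by the first constraint in \eqref{eq:F}. This proves \eqref{eq:chi}.

\medskip\noindent\emph{Step 5: summing over rows.} For an estimator $\check S$, let $T=(\check Sv)_i$, and note that $(Sv)_i=\theta^\top v$. For $b\in\{0,1\}$, set
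\[
r_b^2=\E\{I(\cE)(T-\theta^\top v)^2\mid\cI,\omega_i=b\}.
\]
By \eqref{eq:cs} and \eqref{eq:chi},
\[
\E\{I(\cE)\theta^\top v\mid\cI,\omega_i=1\}\le r_1+\sqrt2\,r_0\le\{3(r_0^2+r_1^2)\}^{1/2}.
\]
This is trivially true when $\|\Theta_0\|_2>1/4$. Square the inequality, average over $\cI$, and use Jensen's inequality and \eqref{eq:mean}. The result is
\[
\E\big[I(\cE)\{(\check S-S)v\}_i^2\big]\ge c\epsilon^2(\Theta^*v)_i^2 .
\]
Summing over $i\in\cA$ gives $\mathcal R(\check S)\gtrsim\epsilon\rho\asymp\min\{\rho,(\log p)^{-1/2}\}$. \hfill$\Box$

\subsection{Proof of Theorem \ref{th:explicit}}

Here $a_{ij}=N_{ij}^{-1/2}$, and $w_{ij}=N_{ij}^{1/2}/s$ for $i\ne j$. Put $\beta_k=m_k^{-1/2}$ and $r=\max_{k\le s^2}k^{1/4}\beta_k$, so that $\beta_k\le r\min(k,s^2)^{-1/4}$ for all $k$. For $\Theta\in\cF$, let $z$ be the off-diagonal part of $(N_{ij}^{1/2}\theta_{ij})$. Its rows have Euclidean norm at most one, and its row and column sums are at most $s$. In particular $\|z\|_2\le s$.

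The diagonal of $\Theta$ has norm at most $r$. The off-diagonal part is bounded entrywise by $\diag(\beta)z+z\,\diag(\beta)$. In each of these two matrices, the weights $\beta_k$ with $k>s^2$ contribute a norm of at most $rs^{1/2}$. The first $s^2$ rows of $\diag(\beta)z$ have squared Frobenius norm at most $r^2\sum_{k\le s^2}k^{-1/2}\le2r^2s$.

For the first $s^2$ columns of $z\,\diag(\beta)$, let $z_l$ consist of the columns $j\leq s^2$ of $z$ with $2^l\le j<2^{l+1}$. The $j$th row of $z^\top z$ is a combination of the rows of $z$ with total weight at most $s$, so it has Euclidean norm at most $s$. Hence $\|z_l^\top z_{l'}\|_2\le s2^{\min(l,l')/2}$. For a unit vector $v$ supported on $[s^2]$, with corresponding blocks $v_l$, we obtain
\[
|z\,\diag(\beta)v|^2\le r^2s\sum_{l,l'}2^{-|l-l'|/4}|v_l|\,|v_{l'}|\le Cr^2s .
\]
Thus $\rho\lesssim rs^{1/2}$.

Conversely, fix $k\le s^2$ and let $q=\lfloor sk^{1/2}\rfloor$, so that $k+q\le p$. Take $\theta_{ij}=k^{-1/2}\beta_j$ for $j\le k<i\le k+q$, and zero elsewhere. This matrix lies in $\cF$ and has norm at least $q^{1/2}\beta_k\gtrsim s^{1/2}k^{1/4}\beta_k$. \hfill$\Box$

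\subsection{Proof of Theorem \ref{th:pair}}

Work in the submodel \eqref{eq:sub} and write $r=\mathcal R(\check S)$. Under $S=I_p$, we have $\sum_{j\in\cB}\E_0\check S_{ij}^2\le r^2$ for every $i\in\cA$. By averaging, some $\cB'\subset\cB$ with $|\cB'|=s$ satisfies
\[
\sum_{i\in\cA}\sum_{j\in\cB'}\E_0\check S_{ij}^2\le ksr^2/|\cB|\le r^2 .
\]
Let $\eta=\frac14\min\{m^{-1/2},(ks)^{-1/2}\}$ and $S_1=I_p+\eta(1_{\cA}1_{\cB'}^\top+1_{\cB'}1_{\cA}^\top)$. This matrix lies in $\cH$.

For $i\in\cA$ and $j\in\cB'$, compare the laws of $(Z_i,Z_j)$ under $S_1$ and under $I_p$. By \eqref{eq:aff}, the second moment of their likelihood ratio is
\[
\det(I-\eta^2A_i^*A_jA_j^*A_i)^{-1}\le\exp(6\eta^2m)\le2 .
\]
Since $\check S_{ij}$ depends only on $(Z_i,Z_j)$, inequality \eqref{eq:cs} gives $\E_1|\check S_{ij}|\le(2\E_0\check S_{ij}^2)^{1/2}$. By the Cauchy--Schwarz inequality,
\[
\eta(ks)^{1/2}=\frac{1_{\cA}^\top S_11_{\cB'}}{(ks)^{1/2}}\le r+\frac1{(ks)^{1/2}}\sum_{i\in\cA}\sum_{j\in\cB'}\E_1|\check S_{ij}|\le(1+\sqrt2)r .
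\]
This is the asserted bound. \hfill$\Box$

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Barndorff-Nielsen, O.~E., Hansen, P.~R., Lunde, A. and Shephard, N. (2008). Designing realized kernels to measure the ex post variation of equity prices in the presence of noise. \emph{Econometrica} 76, 1481--1536.

Bibinger, M., Hautsch, N., Malec, P. and Rei{\ss}, M. (2014). Estimating the quadratic covariation matrix from noisy observations: local method of moments and efficiency. \emph{Ann. Statist.} 42, 1312--1346.

Bickel, P.~J. and Levina, E. (2008). Covariance regularization by thresholding. \emph{Ann. Statist.} 36, 2577--2604.

Brown, L.~D. and Low, M.~G. (1996). A constrained risk inequality with applications to nonparametric functional estimation. \emph{Ann. Statist.} 24, 2524--2535.

Cai, T.~T. and Zhang, A. (2016). Minimax rate-optimal estimation of high-dimensional covariance matrices with incomplete data. \emph{J. Multivariate Anal.} 150, 55--74.

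Cai, T.~T. and Zhou, H.~H. (2012). Optimal rates of convergence for sparse covariance matrix estimation. \emph{Ann. Statist.} 40, 2389--2420.

Chang, J., Hu, Q., Liu, C. and Tang, C.~Y. (2024). Optimal covariance matrix estimation for high-dimensional noise in high-frequency data. \emph{J. Econometrics} 239, 105329. arXiv:1812.08217.

Hsu, D., Kakade, S.~M. and Zhang, T. (2012). A tail inequality for quadratic forms of subgaussian random vectors. \emph{Electron. Commun. Probab.} 17, no.~52.

Juditsky, A. and Nemirovski, A. (2020). On polyhedral estimation of signals via indirect observations. \emph{Electron. J. Stat.} 14, 458--502.

Kim, D., Wang, Y. and Zou, J. (2016). Asymptotic theory for large volatility matrix estimation based on high-frequency financial data. \emph{Stochastic Process. Appl.} 126, 3527--3577.

Lata{\l}a, R., van Handel, R. and Youssef, P. (2018). The dimension-free structure of nonhomogeneous random matrices. \emph{Invent. Math.} 214, 1031--1080.

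Li, Z.~M. and Linton, O. (2022). A ReMeDI for microstructure noise. \emph{Econometrica} 90, 367--389.

Lounici, K. (2014). High-dimensional covariance matrix estimation with missing observations. \emph{Bernoulli} 20, 1029--1058.

Ma, Z. and Wu, Y. (2015). Volume ratio, sparsity, and minimaxity under unitarily invariant norms. \emph{IEEE Trans. Inform. Theory} 61, 6939--6956.

Park, S., Wang, X. and Lim, J. (2021). Estimating high-dimensional covariance and precision matrices under general missing dependence. \emph{Electron. J. Stat.} 15, 4868--4915.

Rubio de Francia, J.~L. (1984). Factorization theory and $A_p$ weights. \emph{Amer. J. Math.} 106, 533--547.

Rudelson, M. and Vershynin, R. (2013). Hanson--Wright inequality and sub-gaussian concentration. \emph{Electron. Commun. Probab.} 18, no.~82.

Tao, M., Wang, Y. and Zhou, H.~H. (2013). Optimal sparse volatility matrix estimation for high-dimensional It\^o processes with measurement errors. \emph{Ann. Statist.} 41, 1816--1864.

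Varneskov, R.~T. (2016). Flat-top realized kernel estimation of quadratic covariation with nonsynchronous and noisy asset prices. \emph{J. Bus. Econom. Statist.} 34, 1--22.

\endgroup
\end{document}
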